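\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fw}{\mathfrak w}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Every reduced hypersurface is contained in a free divisor}
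\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz and Conca asked whether every reduced polynomial divides a free divisor. We prove that it does, in any number of variables and over any infinite perfect field. A homogeneous polynomial divides a homogeneous free divisor, and the theorem also holds for formal and convergent power series. As a consequence, every divisor on a normal projective variety in characteristic zero can be enlarged so that its logarithmic tangent sheaf is a direct sum of line bundles. We also show that adding hyperplanes does not suffice in general, and we disprove the conjecture that supersolvable plane curves are free.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a polynomial or power series ring in $x_1,\dots,x_n$, and let $\Theta_R=\bigoplus_i R\,\partial_i$ be its module of vector fields. A nonzero element $f\in R$ is \emph{reduced} if it is squarefree. Following K.~Saito \cite{Sai}, a reduced $f$ is a \emph{free divisor} if its module of logarithmic vector fields
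\[
D(f)=\{\delta\in\Theta_R:\ \delta(f)\in(f)\}
\]
is free. Freeness is a strong condition: a singular free divisor has a Cohen--Macaulay singular scheme of codimension two in the ambient space.

Buchweitz and Conca \cite[Question 7.1]{BC} asked whether every reduced (homogeneous) polynomial divides a free divisor. Such a multiple is called a \emph{free completion}. The problem also arises in \cite{DP,MS,ST}. Damon and Pike \cite{DP} use free completions to compute the vanishing topology of sections of non-free divisors.

\subsection*{Previous results}
To my knowledge, free completions were known only for special classes of hypersurfaces.
\begin{itemize}
\item Buchweitz and Conca \cite{BC} completed binomials, Brieskorn--Pham polynomials, and sums of two weighted homogeneous free divisors in disjoint variables. They also showed that a smooth form of degree $>2$ in $n>2$ variables is never completed by $n$ independent hyperplanes.
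\item Damon and Pike \cite{DP} completed generic determinantal hypersurfaces. Mond and Schulze \cite{MS} completed images of corank one stable map germs by adding an adjoint divisor.
\item Dimca, Ilardi, Pokora and Sticlaru \cite[Theorem 1.11]{DIPS} completed a projective plane curve by lines through a point, provided that all singularities of the resulting curve are quasihomogeneous. Their Conjecture 1.10 (see also \cite[\S8]{Dim}) would remove this proviso.
\item Freeness criteria for unions of members of a pencil of plane curves are given in \cite{Val,NV,DIMSV}. Further families in higher dimension appear in \cite{BP,DM,MN}.
\end{itemize}

\subsection*{New results}
We answer the question affirmatively, with no hypothesis on the singularities and without adding variables. Throughout, $K$ is an infinite perfect field, for example any field of characteristic zero or any algebraically closed field.

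\begin{mainthm}\label{A}
Let $R$ be $K[x_1,\dots,x_n]$, $K[[x_1,\dots,x_n]]$ or $\CC\{x_1,\dots,x_n\}$. Every reduced $f\in R$ divides a free divisor $F\in R$. If $f$ is a homogeneous polynomial, then $F$ can be chosen homogeneous.
\end{mainthm}

We prove a stronger statement by induction on $n$. We treat two settings together.
\begin{itemize}
\item[(G)] $R=K[x_1,\dots,x_n]$ with its standard grading and Euler field $E=\sum x_i\partial_i$.
\item[(L)] $R=K[[x_1,\dots,x_n]]$, or $K=\CC$ and $R=\CC\{x_1,\dots,x_n\}$.
\end{itemize}

\begin{mainthm}\label{B}
Let $n\ge2$, let $f\in R$ be reduced, and let $I\subseteq R$ be an ideal of height at least $2$. In case {\rm(G)} assume that $f$ and $I$ are homogeneous. Then $f$ divides a free divisor $F$, homogeneous in case {\rm(G)}, such that
\[
D(F)\subseteq RE+I\Theta_R\quad\text{in case {\rm(G)}},\qquad\qquad
D(F)\subseteq I\Theta_R\quad\text{in case {\rm(L)}}.
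\]
\end{mainthm}

The result extends from projective space to all normal projective varieties. We write $T_X(-\log D)$ for the sheaf of derivations of $\mathcal O_X$ that preserve the ideal of $D$.

\begin{mainthm}\label{C}
Let $X$ be a normal projective variety of dimension $r\ge1$ over an algebraically closed field of characteristic zero. Let $\mathcal L$ be a very ample line bundle, $Z\subsetneq X$ a closed subset, and $N$ an integer. Then there is a reduced divisor $D\supseteq Z$ with
\[
T_X(-\log D)\cong\mathcal L^{-a_1}\oplus\dots\oplus\mathcal L^{-a_r},\qquad a_i\ge N .
\]
\end{mainthm}

Section \ref{sec:cons} also gives weighted homogeneous completions, completions invariant under a finite group, and completions with aspherical complement.

Section \ref{sec:neg} shows that the linear constructions tried before do not work in general. No arrangement of hyperplanes completes a smooth nonlinear form in at least five variables, and \cite[Conjecture 1.10]{DIPS} fails for a curve of degree $10$.

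\subsection*{The idea}
As for fibre-type arrangements, one would like to project to a space of dimension $n-1$, complete the discriminant by induction, and pull back. Buchweitz and Pike \cite{BP} showed that such a pullback is free if the critical locus has codimension two and all logarithmic vector fields lift. For a linear projection they need not lift. Moduli and non-quasihomogeneous singularities of $f$ give obstructions along a \emph{divisor} of the target, and adding reduced components in the target does not remove them.

We use instead a nonlinear map $\Phi=(\varphi_1,\dots,\varphi_{n-1})$ in which $f$ divides $\varphi_1$ and $\varphi_2$ vanishes on the singular locus of $f$. This map sends the whole singular locus into the \emph{codimension two} subspace $y_1=y_2=0$. Elsewhere a general such map has only folds in codimension two, and folds give no obstruction. The remaining obstructions are killed by a power of $(y_1,y_2)$. Theorem \ref{B} in dimension $n-1$ then provides a free completion of the discriminant whose vector fields vanish to the required order.

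\section{Conventions}

Let $R$ be one of the rings of Theorem \ref{A}. It is a regular factorial domain. Put $\fm=(x_1,\dots,x_n)$ and $J(f)=(f,\partial_1f,\dots,\partial_nf)$. The unit ideal has height $\infty$.

For a prime $P$ with residue field $\kappa(P)$ and for $a\in R$, we write $a(P)$, $da(P)$ and $\Hess a(P)$ for the images over $\kappa(P)$ of $a$, its gradient, and its matrix of second partial derivatives. We use three standard facts.

\begin{itemize}
\item[(F1)] \emph{The Jacobian criterion} \cite[\S30]{Mat}. The map $PR_P/P^2R_P\to\kappa(P)^n$ induced by $a\mapsto da(P)$ is injective. So its image, denoted $dP$, has dimension $\hgt P$. In particular, $f$ is reduced if and only if $\hgt J(f)\ge2$.
\item[(F2)] If $f$ divides a reduced $F$, then $D(F)\subseteq D(f)$. The module $D(F)$ is reflexive. Hence it is free if $n=2$, in either setting (G) or (L).
\item[(F3)] \emph{Saito's criterion} \cite{Sai}. Let $F$ be reduced. Then $\delta_1,\dots,\delta_n\in D(F)$ form a basis if and only if $\det(\delta_i(x_j))$ is a unit times $F$.
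\end{itemize}

Fact (F3) holds in every characteristic. Indeed, $\Theta_R/D(F)\cong J(F)/(F)$ agrees with $R/(F)$ at all primes of height one, and an inclusion of reflexive modules is an equality if it is so at those primes.

\section{Lifting vector fields}\label{sec:lift}

In this section and the next we are in setting (G) or (L), with $n\ge3$ and $m=n-1$. Let $Q$ be the ring of the same type as $R$ in variables $y_1,\dots,y_m$, and put
\[
\fq=(y_1,y_2)\subset Q .
\]
A \emph{map} is a tuple $\Phi=(\varphi_1,\dots,\varphi_m)$ of elements of $\fm$. In case (G) we require the $\varphi_i$ to be forms of one degree $e$, with $e\ne0$ in $K$. A map defines a substitution homomorphism $\Phi^*\colon Q\to R$.

Let $M=(\partial_j\varphi_i)$ be the Jacobian matrix, viewed as the homomorphism $\Theta_R\to R^m$, $\delta\mapsto(\delta\varphi_i)_i$. Let $C$ be the ideal generated by its maximal minors $c_1,\dots,c_n$. Up to sign, these minors are the coefficients of the vector field $\delta_0$ defined by
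\begin{equation}\label{vert}
\iota_{\delta_0}(dx_1\wedge\dots\wedge dx_n)=d\varphi_1\wedge\dots\wedge d\varphi_m .
\end{equation}
It satisfies $M\delta_0=0$.

For $\xi\in\Theta_Q$ put $\Phi^*\xi=(\Phi^*(\xi y_i))_i\in R^m$. A \emph{lift} of $\xi$ is a vector field $\delta\in\Theta_R$ with $M\delta=\Phi^*\xi$. By the chain rule, a lift satisfies $\delta(\Phi^*h)=\Phi^*(\xi h)$ for all $h\in Q$.

The next lemma is due to Buchweitz and Pike \cite{BP} in the complex analytic case. We include a proof that covers all our rings.

\begin{lemma}\label{pull}
Assume $\hgt C\ge2$. Let $H\in Q$ be a free divisor, and let $\xi_1,\dots,\xi_m$ be a basis of $D(H)$ with lifts $\delta_1,\dots,\delta_m$. Then $F=\Phi^*H$ is a free divisor, and $\delta_0,\delta_1,\dots,\delta_m$ is a basis of $D(F)$.
\end{lemma}

\begin{proof}
Suppose that a prime $P$ of height at most one contains $J(F)$. Then $C\not\subseteq P$, so $M(P)$ has rank $m$. By the chain rule, $\fp=(\Phi^*)^{-1}(P)$ contains $J(H)$. Hence $\hgt\fp\ge2$, and by (F1) there are $h_1,h_2\in\fp$ with independent differentials at $\fp$. Then $\Phi^*h_1,\Phi^*h_2\in P$ have independent differentials at $P$. This contradicts $\hgt P\le1$. So $F$ is nonzero and reduced.

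All the $\delta_i$ lie in $D(F)$. By \eqref{vert}, the determinant of $\delta_0,\dots,\delta_m$ equals
\[
\det(\delta_i\varphi_j)_{1\le i,j\le m}=\Phi^*\det(\xi_iy_j).
\]
This is a unit times $F$, so (F3) applies.
\end{proof}

\begin{definition}
The map $\Phi$ is \emph{critical} at a prime $P$ if $\rank M(P)<m$, that is, if $C\subseteq P$. It is a \emph{fold} at $P$ if it is critical at $P$ and the vectors $d\varphi_i(P)$ and $dc_j(P)$ together span $\kappa(P)^n$.

We call $\Phi$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\hgt C\ge2$.
\item[(A2)] $\Phi$ is a fold at every prime $P\supseteq C$ of height two that does not contain $(\varphi_1,\varphi_2)$.
\item[(A3)] For every such $P$, the prime $(\Phi^*)^{-1}(P)$ has height one.
\end{itemize}
\end{definition}

\begin{proposition}\label{lift}
Let $\Phi$ be admissible and let $r\ge0$. There are an integer $N\ge1$ and a reduced multiple $h\in Q$ of $y_1$, homogeneous in case {\rm(G)}, such that every
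\[
\xi\in D(h)\cap\fq^N\Theta_Q
\]
has a lift in $(\varphi_1,\varphi_2)^r\Theta_R$.
\end{proposition}

\begin{proof}
Put $T=\coker M$. A field $\xi$ lifts if and only if the class $[\xi]$ of $\Phi^*\xi$ in $T$ is zero.

\emph{Step 1: the associated primes of $T$.}
By (A1), $\ker M$ has rank one and the coefficients of $\delta_0$ have no common factor. So $\ker M=R\delta_0$, and
\[
0\to R\xrightarrow{\ \delta_0\ }\Theta_R\xrightarrow{\ M\ }R^m\to T\to0
\]
is exact. By the Auslander--Buchsbaum formula, every associated prime of $T$ has height at most two. Since $C$ annihilates $T$, every associated prime contains $C$ and has height exactly two.

Let $P_1,\dots,P_s$ be the associated primes that do not contain $(\varphi_1,\varphi_2)$. By (A3), $(\Phi^*)^{-1}(P_i)=(h_i)$ for a prime element $h_i\in Q$. Let $h$ be the least common multiple of $y_1,h_1,\dots,h_s$. In case (G) the module $T$ is graded, so the $P_i$ and $h$ are homogeneous.

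\emph{Step 2: if $\xi\in D(h)$, then $[\xi]$ vanishes in each $T_{P_i}$.}
Write $P=P_i$ and $\kappa=\kappa(P)$. The rows of $M(P)$ span a space of dimension at most $n-2$. The $dc_j(P)$ lie in the two-dimensional space $dP$. By (A2) these vectors together span $\kappa^n$. It follows that:
\begin{itemize}
\item $M(P)$ has rank $n-2=m-1$, and its row space is complementary to $dP$;
\item the $dc_j(P)$ span $dP$.
\end{itemize}
The second statement gives $CR_P=PR_P$, by (F1) and Nakayama's lemma. Hence $T_P$ is killed by $P$, and $T_P=\coker M(P)$.

Let $S\subset\kappa^n$ be the annihilator of $dP$. It has dimension $n-2$. By the first statement $M(P)$ is injective on $S$, so $M(P)S=\im M(P)$.

Consider the row vector $\lambda=\big((\Phi^*\partial_jh_i)(P)\big)_j\in\kappa^m$. It is nonzero, because $h_i$ does not divide all its partial derivatives. Since $\Phi^*h_i\in P$, the vector $\lambda M(P)=d(\Phi^*h_i)(P)$ lies in $dP$ and so vanishes on $S$. Therefore $\im M(P)\subseteq\ker\lambda$. Both spaces have dimension $m-1$, so they are equal.

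For $\xi\in D(h)\subseteq D(h_i)$ we have
\[
\lambda\cdot(\Phi^*\xi)(P)=\big(\Phi^*(\xi h_i)\big)(P)=0 .
\]
Hence $(\Phi^*\xi)(P)\in\im M(P)$, which proves the claim.

\emph{Step 3.}
Let $T'\subseteq T$ be the submodule of elements killed by some power of $(\varphi_1,\varphi_2)$. It is finitely generated, so a single power $(\varphi_1,\varphi_2)^t$ kills it. Let $\xi\in D(h)$. By Step 2, every associated prime of the submodule $R[\xi]$ contains $(\varphi_1,\varphi_2)$. Hence $[\xi]\in T'$.

It follows that every element of $\fq^tD(h)$ lifts. Therefore every element of $\fq^{t+r}D(h)$ has a lift in $(\varphi_1,\varphi_2)^r\Theta_R$. By the Artin--Rees lemma,
$D(h)\cap\fq^N\Theta_Q\subseteq\fq^{t+r}D(h)$ for large $N$.
\end{proof}

\section{Existence of admissible maps}\label{sec:exist}

\begin{proposition}\label{exist}
Let $f\in\fm$ be reduced. Let $\fb\subseteq\fm\cap J(f)$ be an ideal of height at least two with $f\in\sqrt{\fb}$. In case {\rm(G)} assume that $f$ and $\fb$ are homogeneous. Then there is an admissible map $\Phi$ with $\varphi_1\in(f)$ and $\varphi_2\in\fb$.
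\end{proposition}

The proof is a dimension count on jets, in the spirit of Thom's transversality theorem. It occupies this section.

\subsection{Specialization}
Put $X=\Spec R$. For a finite-dimensional $K$-vector space $V$, write $X\times V=\Spec R[V]$, where $R[V]$ is the polynomial ring over $R$ in the coordinates of $V$.

We say that a subset of $X\times V$ has \emph{codimension at least $c$} if all its points are primes of height at least $c$. The height of a point over $P\in X$ is $\hgt P$ plus its codimension in the fibre over $P$. So we can estimate codimensions fibre by fibre, working over an algebraic closure of $\kappa(P)$.

Each $v\in V$ defines a constant section $\sigma_v\colon X\to X\times V$. A statement holds for \emph{general} $v$ if it holds on a nonempty Zariski open subset of $V$. Since $K$ is infinite, finitely many such statements can be satisfied at once.

\begin{lemma}\label{spec}
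Let $W\subseteq X\times V$ be constructible of codimension at least $c$, where $c\le n$. For general $v\in V$, every prime $P\subseteq\fm$ with $\sigma_v(P)\in W$ has height at least $c$.
\end{lemma}

\begin{proof}
Let $\fw$ be the ideal of the closure of $W$. The generic points of this closure lie in $W$, so $\hgt\fw\ge c$. The prime $\eta=\fm R[V]$ has height $n$, so $\dim(R[V]/\fw)_\eta\le n-c$. Hence there are $t_1,\dots,t_{n-c}\in\eta$, an element $s\notin\eta$ and an integer $\nu$ with
\[
s\,\fm^\nu\subseteq\fw+(t_1,\dots,t_{n-c}).
\]
The image of $s$ in $K[V]$ is nonzero. Choose $v$ where this image does not vanish, and evaluate at $v$. Then $s(v)$ is a unit of $R_\fm$, and each $t_i(v)$ lies in $\fm$.

If $P\subseteq\fm$ and $\sigma_v(P)\in W$, then $P$ contains $\fw(v)$. So $P$ and the $t_i(v)$ generate an $\fm$-primary ideal of $R_\fm$. Thus $\dim(R/P)_\fm\le n-c$, that is, $\hgt P\ge c$.
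\end{proof}

\subsection{The parameter space}
Put
\[
\fa_1=(f),\qquad\fa_2=\fb,\qquad\fa_3=\dots=\fa_m=\fm .
\]
Fix finite generating sets of these ideals, homogeneous in case (G), using $f$ for $\fa_1$. Define finite-dimensional subspaces $L_i\subset\fa_i$ as follows.
\begin{itemize}
\item In case (L), $L_i$ is spanned by the products of the generators of $\fa_i$ with polynomials of degree at most two.
\item In case (G), choose an integer $e$, nonzero in $K$, that exceeds the degrees of all the generators by at least two. Let $L_i$ be the degree $e$ part of $\fa_i$.
\end{itemize}
Our space of maps is $V=L_1\times\dots\times L_m$.

Fix a prime $P$, let $k$ be an algebraic closure of $\kappa(P)$, and put $p=(x_1(P),\dots,x_n(P))\in k^n$. The notations $a(P)$, $da(P)$ and $\Hess a(P)$ extend $k$-linearly to $a\in R\otimes_Kk$. So the conditions ``critical at $P$'' and ``fold at $P$'' make sense for $\Phi\in V_k=V\otimes_Kk$. They are rank conditions on matrices over $R[V]$, and therefore define constructible subsets of $X\times V$.

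Call a linear form $\alpha$ on $k^n$ \emph{allowed} if we are in case (L), or if we are in case (G) and $\alpha(p)=0$.

\begin{lemma}\label{jets}
Suppose $\fa_i\not\subseteq P$.
\begin{enumerate}
\item The map $L_i\otimes k\to k^n$, $a\mapsto da(P)$, is surjective. In case {\rm(L)}, the map $a\mapsto(a(P),da(P))$ is onto $k\times k^n$.
\item For allowed $\alpha,\beta$ there is $a\in L_i\otimes k$ with $a(P)=0$, $da(P)=0$ and
$\Hess a(P)=\alpha\otimes\beta+\beta\otimes\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (L), choose a generator $b$ of $\fa_i$ outside $P$, and put $\tilde\alpha=\alpha(x)-\alpha(p)$. The elements $b$ and $b\tilde\alpha$ prove (1). A scalar multiple of $b\tilde\alpha\tilde\beta$ proves (2).

In case (G), some variable $x_j$ lies outside $P$, and there is a form $b\in\fa_i\setminus P$ of degree $e-2$. The differentials of the forms $bx_j\alpha$, with $\alpha$ allowed, fill the hyperplane of allowed forms. By Euler's formula, the differential of $bx_j^2$ takes the value $e\,b(P)p_j^2\ne0$ on $p$. This proves (1). A scalar multiple of $b\alpha\beta$ proves (2).
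\end{proof}

\begin{lemma}\label{hess}
Let $\Phi\in V_k$ satisfy $\rank M(P)=m-1$. Let $\lambda$ span the left kernel of $M(P)$, and let $Z=\ker M(P)$, a plane. If the bilinear form $\sum_i\lambda_i\Hess\varphi_i(P)$ is nondegenerate on $Z$, then $\Phi$ is a fold at $P$.
\end{lemma}

\begin{proof}
We must show that a vector $w\in Z$ killed by all the $dc_j(P)$ is zero. The derivative of $M$ in the direction $w$ is the matrix $M'$ with rows $\Hess\varphi_i(P)(w,\cdot)$. By assumption, the maximal minors of $M(P)+\varepsilon M'$ vanish modulo $\varepsilon^2$.

Choose bases in which $M(P)=\left(\begin{smallmatrix}I_{m-1}&0\\0&0\end{smallmatrix}\right)$. The vanishing of the minors then says that the lower right $1\times2$ block of $M'$ is zero. In other words, $\lambda M'$ vanishes on $Z$. Nondegeneracy gives $w=0$.
\end{proof}

\subsection{Conditions (A1) and (A2)}
Let $W_1\subseteq X\times V$ be the locus where $\Phi$ is critical. Let $W_2\subseteq W_1$ be the locus where $\Phi$ is not a fold and $\varphi_1,\varphi_2$ do not both vanish.

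\begin{lemma}\label{count}
$W_1$ has codimension at least $2$, and $W_2$ has codimension at least $3$.
\end{lemma}

\begin{proof}
We examine the fibre over a prime $P$.

Suppose $P\supseteq\fb$. Then $\hgt P\ge2$, which suffices for $W_1$. Also $f\in P$, so $\varphi_1$ and $\varphi_2$ both vanish at $P$, and the fibre of $W_2$ is empty.

Now suppose $P\not\supseteq\fb$. Then Lemma \ref{jets} applies to every $i\ge2$. We divide $V_k$ into two parts.

\emph{(a) The part where $d\varphi_1(P)\ne0$.}
Fix $\varphi_1$. Modulo the first row, the other rows of $M(P)$ form an $(n-2)\times(n-1)$ matrix. By Lemma \ref{jets}(1), this matrix is a surjective linear function of $(\varphi_2,\dots,\varphi_m)$. Hence the condition $\rank M(P)\le m-1$ has codimension $2$. The condition $\rank M(P)\le m-2$ has codimension $6$ or is never satisfied.

Let $\Sigma\subset V_k$ be the locally closed set where $d\varphi_1(P)\ne0$, $\rank M(P)=m-1$ and $(\varphi_1(P),\varphi_2(P))\ne0$. The non-folds are closed in $\Sigma$. It suffices to show that the folds are dense in $\Sigma$, since the non-folds then have codimension at least $3$ in $V_k$.

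Take $\Phi\in\Sigma$, with $\lambda$ and $Z$ as in Lemma \ref{hess}. Since $d\varphi_1(P)\ne0$, we have $\lambda_i\ne0$ for some $i\ge2$. In case (G), Euler's formula gives $M(P)p=e\,\Phi(P)\ne0$, so $p\notin Z$. In both cases, therefore, there are allowed forms $\alpha,\beta$ that restrict to a basis of $Z^*$.

Take $a\in L_i\otimes k$ as in Lemma \ref{jets}(2), and replace $\varphi_i$ by $\varphi_i+ta$ with $t\in k$. This leaves $\Phi(P)$ and $M(P)$ unchanged. It adds
$t\lambda_i\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
to the bilinear form on $Z$. By Lemma \ref{hess}, the new map is a fold for all but at most two values of $t$. This proves density.

\emph{(b) The part where $d\varphi_1(P)=0$.}
If $f\notin P$, this part has codimension $n\ge3$ in $V_k$, by Lemma \ref{jets}(1).

Suppose $f\in P$. Then $\hgt P\ge1$. Moreover $df(P)\ne0$, because $\fb\subseteq J(f)$ and $\fb\not\subseteq P$. Write $\varphi_1=fu$. Then $d\varphi_1(P)=u(P)\,df(P)$, so this part is the hyperplane $u(P)=0$ in $V_k$. It has codimension at least $2$ in $X\times V$, as required for $W_1$. For $W_2$ it suffices to find one fold in this hyperplane.

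The allowed forms make up a space of dimension at least $n-1\ge2$. Choose an allowed $\alpha$ independent of $df(P)$. In case (L) take $u=\alpha(x)-\alpha(p)$. In case (G) take $u=x_j^{\,e-\deg f-1}\alpha$, where $x_j\notin P$. By Lemma \ref{jets}(1), choose the other $\varphi_i$ so that
\[
df(P),\ du(P),\ d\varphi_2(P),\ \dots,\ d\varphi_m(P)
\]
is a basis of $k^n$. Then $M(P)$ has rank $m-1$, we may take $\lambda=(1,0,\dots,0)$, and
\[
\Hess\varphi_1(P)=df(P)\otimes du(P)+du(P)\otimes df(P)
\]
is nondegenerate on $Z$. So $\Phi$ is a fold.
\end{proof}

By Lemmas \ref{spec} and \ref{count}, a general $\Phi\in V$ satisfies (A1) and (A2). In case (G) we use here that the minimal primes of $C$ are homogeneous, hence contained in $\fm$.

\subsection{Condition (A3) in case (G)}
Let $P$ be as in (A2), and put $\fp=(\Phi^*)^{-1}(P)$. The space $\Omega_{\kappa(P)/\kappa(\fp)}$ is the quotient of $\kappa(P)^n$ by $dP$ and the $d\varphi_i(P)$. It is zero because $\Phi$ is a fold at $P$. So the finitely generated extension $\kappa(P)/\kappa(\fp)$ is algebraic. Hence
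\[
\dim Q/\fp=\dim R/P=n-2=m-1,
\]
and $\fp$ has height one.

\subsection{Condition (A3) in case (L)}
The image of an analytic or formal germ under a non-finite map need not lie in any hypersurface, so a further argument is needed. We will choose $\Phi$ so that
\begin{equation}\label{finite}
P+(\varphi_1,\dots,\varphi_m)\ \text{ is $\fm$-primary for every $P$ as in (A2).}
\end{equation}
Then $R/P$ is finite over $Q$, by the Weierstrass finiteness theorem. Hence $\dim Q/(\Phi^*)^{-1}(P)=\dim R/P=m-1$, which is (A3).

If $n=3$, then \eqref{finite} is automatic, since $\hgt P=2$ and $(\varphi_1,\varphi_2)\not\subseteq P$. Let $n\ge4$, and put $V'=L_3\times\dots\times L_m$. Fix $\varphi_1,\varphi_2$ such that (A1) and (A2) hold for general $(\varphi_3,\dots,\varphi_m)\in V'$. By (A1), $d\varphi_1$ and $d\varphi_2$ are independent at all primes of height at most one. Let $B\subset X$ be the zero set of $(\varphi_1,\varphi_2)$.

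Let $\mathcal M$ be the space of $(n-3)\times n$ matrices. Let $Y\subset X\times\mathcal M$ be the closed set where $d\varphi_1$, $d\varphi_2$ and the rows of the matrix are linearly dependent. Its fibres over primes of height at most one have codimension two. So $Y$ has codimension at least two.

Let $Y'$ be the union of the irreducible components of $Y$ that are not contained in $B\times\mathcal M$. Then
\[
Y''=Y'\cap(B\times\mathcal M)
\]
has codimension at least three.

Put $U=X\setminus\{\fm\}$. Taking differentials and values of $\varphi_3,\dots,\varphi_m$ defines a morphism
\[
j\colon U\times V'\longrightarrow U\times\mathcal M\times\Aff^{n-3}.
\]
By Lemma \ref{jets}(1), $j$ is a surjection of vector bundles over $U$, so it is flat. Hence $W_3=j^{-1}(Y''\times\{0\})$ has codimension at least $3+(n-3)=n$. Every prime in $U$ has height less than $n$. So by Lemma \ref{spec}, for general $v=(\varphi_3,\dots,\varphi_m)$ the section $\sigma_v$ does not meet $W_3$. Choose such a $v$ for which (A1) and (A2) also hold.

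Let $P$ be as in (A2), and let $P'$ be a prime containing $P+(\varphi_1,\dots,\varphi_m)$. Consider the section $X\to X\times\mathcal M$ given by $d\varphi_3,\dots,d\varphi_m$. It sends $P$ to a point of $Y$ outside $B\times\mathcal M$, hence into $Y'$. Since $Y'$ is closed and $P'\in B$, it sends $P'$ into $Y''$. If $P'\ne\fm$, then $\sigma_v(P')\in W_3$, a contradiction. So $P'=\fm$.

This proves \eqref{finite} and completes the proof of Proposition \ref{exist}.\qed

\section{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{B}]
We use induction on $n$.

\emph{The case $n=2$.}
Call the variables $x,y$. Choose $N\ge1$ with $\fm^N\subseteq I$, and distinct nonzero $\gamma_1,\dots,\gamma_N\in K$. Let $F$ be the least common multiple of $f$ and
\[
x\prod_{i=1}^N(y-\gamma_ix)\ \text{ in case (G)},\qquad
x\prod_{i=1}^N(y-\gamma_ix)(y-\gamma_ix^2)\ \text{ in case (L)}.
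\]
By (F2), $F$ is a free divisor. Since $x$ divides $F$, any $\delta\in D(F)$ has the form $ax\partial_x+b\partial_y$.

We have $\delta(y-\gamma_ix)\equiv b-ay$ modulo $y-\gamma_ix$. So each $y-\gamma_ix$ divides $b-ay$, and $b-ay\in\fm^N$. In case (G) this gives
\[
\delta=aE+(b-ay)\partial_y\in RE+I\Theta_R .
\]
In case (L), the factors $y-\gamma_ix^2$ give $b-2ay\in\fm^N$ in the same way. So $ay$ and $b$ lie in $\fm^N$. Then $ax\in\fm^N$ too, and $\delta\in I\Theta_R$.

\emph{The inductive step.}
Let $n\ge3$. Replacing $I$ by $I\cap\fm$, assume $I\subseteq\fm$. Choose a nonzero $a\in I$, homogeneous in case (G), and replace $f$ by the product of the distinct prime factors of $af$. Thus we may assume $f\in\sqrt I$.

The ideal $\fb=I^2J(f)$ satisfies the hypotheses of Proposition \ref{exist}. So there is an admissible map $\Phi$ with $\varphi_1\in(f)$ and $\varphi_2\in I^2$. The partial derivatives of $\varphi_2$ lie in $I$, so
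\[
\delta_0\in I\Theta_R .
\]
Choose $r$ with $(\varphi_1,\varphi_2)^r\subseteq I$, and let $h$ and $N$ be given by Proposition \ref{lift}.

Apply the induction hypothesis in $Q$ to $h$ and the height two ideal $\fq^N$. We obtain a free divisor $H$ divisible by $h$. Let $\xi_1,\dots,\xi_m$ be a basis of $D(H)$.

In case (L), each $\xi_i$ lies in $D(h)\cap\fq^N\Theta_Q$. So it has a lift $\delta_i\in I\Theta_R$.

In case (G), write $\xi_i=q_iE_Q+\xi_i'$, where $E_Q$ is the Euler field of $Q$ and $\xi_i'\in\fq^N\Theta_Q$. Both $\xi_i$ and $E_Q$ lie in $D(h)$, so $\xi_i'$ does too. Hence $\xi_i'$ has a lift in $I\Theta_R$. The field $E_Q$ has the lift $E/e$. So $\xi_i$ has a lift $\delta_i\in RE+I\Theta_R$.

By Lemma \ref{pull}, $F=\Phi^*H$ is a free divisor and $\delta_0,\dots,\delta_m$ is a basis of $D(F)$. This gives the required inclusion for $D(F)$. In case (G), $F$ is homogeneous. Finally, $y_1$ divides $H$, so $\varphi_1$ divides $F$, and hence $f$ divides $F$.
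\end{proof}

The \emph{degree} of a homogeneous vector field will mean the degree of its coefficients.

\begin{corollary}\label{exp}
Let $f\in K[x_0,\dots,x_n]$ be a reduced form, $n\ge1$, and let $N\ge1$. Then $f$ divides a homogeneous free divisor $F$ such that $D(F)$ has a homogeneous basis $E,\delta_1,\dots,\delta_n$ with $\delta_i(x_0)=0$ and $\deg\delta_i\ge N$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{B} to the least common multiple of $f$ and $x_0$, with $I=\fm^N$. Since $x_0$ divides $F$, we have $D(F)=RE\oplus D'$, where $D'=\{\delta\in D(F):\delta(x_0)=0\}$. The graded summand $D'$ is free. A homogeneous element of $D(F)$ of degree less than $N$ lies in $RE$. So $D'$ is zero in those degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $n=1$ every reduced element is a free divisor. For $n\ge2$, power series and homogeneous polynomials are covered by Theorem \ref{B}.

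Let $f\in K[x_1,\dots,x_n]$ be any reduced polynomial. Apply Corollary \ref{exp} to its homogenization. By (F3),
\[
x_0\det(\delta_ix_j)_{1\le i,j\le n}=cF,\qquad c\in K^*.
\]
Now set $x_0=1$. The polynomial $F(1,x_1,\dots,x_n)$ is reduced and divisible by $f$. The $\delta_i$ become logarithmic vector fields for it, with determinant $cF(1,x_1,\dots,x_n)$. So it is a free divisor, by (F3).
\end{proof}

\section{Consequences}\label{sec:cons}

In this section $K$ is algebraically closed of characteristic zero. We use the following standard property of ramified covers.

\begin{lemma}\label{cover}
Let $\pi\colon X\to Y$ be a finite surjective morphism of varieties, with $X$ normal and $Y$ smooth. Let $B\subset Y$ be a reduced divisor such that $T_Y(-\log B)$ is locally free and $\pi$ is \'etale over $Y\setminus B$. Put $D=\pi^{-1}(B)_{\rm red}$. Then $T_X(-\log D)=\pi^*T_Y(-\log B)$.
\end{lemma}

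\begin{proof}
Both sheaves are subsheaves of the sheaf of rational vector fields on $X$. Since $X$ is normal, membership in either can be tested in codimension one. They agree outside $D$.

Let $\Gamma$ be a component of $D$. Let $s$ and $t$ be uniformizers at the generic points of $\Gamma$ and $\pi(\Gamma)$. Choose local functions $z_2,\dots,z_r$ on $Y$ that restrict to a transcendence basis of the function field of $\pi(\Gamma)$, and hence of $\Gamma$. At the generic point of $\Gamma$, the duals of the two sheaves have the bases
\[
\frac{ds}s,\ dz_2,\dots,dz_r\qquad\text{and}\qquad\frac{dt}t,\ dz_2,\dots,dz_r .
\]
Write $t=ws^\nu$ with $w$ a unit and $\nu\ge1$. Then $dt/t=\nu\,ds/s+dw/w$. The form $dw/w$ is regular, so the coefficient of $ds/s$ in $dt/t$ is congruent to $\nu$ modulo $s$. It is therefore a unit, and the two bases span the same module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
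A general linear projection gives a finite morphism $\pi\colon X\to\PP^r$ with $\pi^*\mathcal O(1)=\mathcal L$. Choose a reduced form $f$ that vanishes on $\pi(Z)$ and such that $\pi$ is \'etale over $\{f\ne0\}$. By Corollary \ref{exp}, $f$ divides a homogeneous free divisor $F$ with basis $E,\delta_1,\dots,\delta_r$, where $a_i:=\deg\delta_i-1\ge N$.

Put $B=\{F=0\}\subset\PP^r$. By the Euler sequence, $T_{\PP^r}(-\log B)\cong\bigoplus_i\mathcal O(-a_i)$. Now apply Lemma \ref{cover}.
\end{proof}

\begin{corollary}
Give the variables of $R=K[x_1,\dots,x_n]$ positive integer weights. Let $G$ be a finite group of graded $K$-algebra automorphisms of $R$. Every reduced weighted homogeneous $f$ divides a weighted homogeneous free divisor whose zero set is $G$-invariant.
\end{corollary}

\begin{proof}
Choose a homogeneous system of parameters of $R^G$ whose members all have the same weighted degree. It defines a finite $G$-invariant morphism $\pi\colon\Aff^n\to\Aff^n$. The image of $\{f=0\}$ and the branch locus are proper closed cones for the standard grading of the target. By Theorem \ref{A}, some homogeneous free divisor $H$ vanishes on both. By Lemma \ref{cover}, the squarefree part of $H\circ\pi$ is a free divisor. It has the required properties.
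\end{proof}

\begin{corollary}
Every reduced form $f\in\CC[x_1,\dots,x_n]$, $n\ge2$, divides a homogeneous free divisor $F$ whose complement in $\CC^n$ is a $K(\pi,1)$ space.
\end{corollary}

\begin{proof}
We add asphericity of the complement to the conclusion of Theorem \ref{B} in case (G), and repeat the induction. For $n=2$ the complement is the product of $\CC^*$ and a punctured affine line.

In the inductive step we may replace $h$ by any reduced homogeneous multiple. By generic smoothness and \cite[Corollaire 5.1]{Ver}, the dominant map $\Phi$ is smooth and is a locally trivial topological fibration over a dense Zariski open subset of $\CC^{n-1}$. Since $\Phi$ is homogeneous, we may take this subset to be a cone. Choose $h$ to vanish on its complement.

Then $\Phi\colon\{F\ne0\}\to\{H\ne0\}$ is a locally trivial fibration. Its base is aspherical by induction. Its fibres are smooth affine curves, whose components are aspherical. The homotopy exact sequence finishes the proof.
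\end{proof}

\section{Hyperplanes and linear projections do not suffice}\label{sec:neg}

In this section $K=\CC$. For $n\ge5$, the first result extends \cite[Theorem 7.2(1)]{BC} from $n$ independent hyperplanes to arbitrary arrangements. It shows that nonlinear components are unavoidable in Theorem \ref{A}.

\begin{proposition}
Let $f$ be a smooth form of degree at least two in $n\ge5$ variables. Let $a$ be any reduced product of linear forms. Then $F=fa$ is not a free divisor.
\end{proposition}

\begin{proof}
Let $\ell$ be a linear form, say $\ell=x_1$. The singular points of the projective hyperplane section $\{f=\ell=0\}$ satisfy $\partial_2f=\dots=\partial_nf=0$. They avoid the hypersurface $\{\partial_1f=0\}$, so they are finite in number. The section has dimension $n-3\ge2$, so it is reduced and irreducible. Hence $(f,\ell)$ is a prime of height two, and the only linear forms in it are the multiples of $\ell$.

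It follows that $F$ has normal crossings at each prime $P\ni f$ of height at most two. At such a prime, $F$ is a unit times $f$, or a unit times $f\ell$ with $P=(f,\ell)$.

Regard the duals $\Omega=D(F)^*$ and $\Omega'=D(a)^*$ as modules of rational one-forms. Then $f\Omega\subseteq\Omega'\subseteq\Omega$ and $df/f\in\Omega$. Since $\Omega'$ is reflexive, $\Omega/\Omega'$ is a torsion-free $R/(f)$-module. At each prime $P$ as above, it is free of rank one with generator $df/f$. The ring $R/(f)$ is normal, so $\Omega/\Omega'\cong R/(f)$, with generator $df/f$.

Suppose $F$ is free, and localize at $\fm$. Then $df/f$ is a minimal generator of $\Omega$, so it extends to a basis $df/f,\omega_2,\dots,\omega_n$. After subtracting multiples of $df/f$, we may assume $\omega_i\in\Omega'$. Then $df,\omega_2,\dots,\omega_n$ is a basis of $\Omega'$. The dual basis of $D(a)_\fm$ contains a regular vector field $\delta$ with $\delta(f)=1$. This is impossible, since $f\in\fm^2$.
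\end{proof}

A reduced projective plane curve is \emph{supersolvable} if projection from one of its points induces a locally trivial fibration of its complement \cite[Definition 1.9]{DIPS}. Any curve becomes supersolvable after adding suitable lines through a point outside it. Dimca, Ilardi, Pokora and Sticlaru conjectured that supersolvable curves are free \cite[Conjecture 1.10]{DIPS}. This would have given free completions of plane curves by linear projection. The conjecture is false.

\begin{proposition}
Put
\[
f=z^5+x^2z^3+x^4y,\qquad h=xy(x+y)(108x^2+3125y^2).
\]
The curve $\{fh=0\}$ of degree $10$ is supersolvable and is not free.
\end{proposition}

\begin{proof}
We have $f_z=z^2(5z^2+3x^2)$. So $f$ has a multiple root in $z$ exactly when $xy(108x^2+3125y^2)=0$. The point $(0:0:1)$ lies on all the lines of $h$ and not on $\{f=0\}$. Every other line through it meets $\{f=0\}$ in five distinct points. Hence the curve is supersolvable.

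Suppose $F=fh$ is free. Then $D(F)$ has a homogeneous basis $E,\delta_1,\delta_2$ with $\deg\delta_1+\deg\delta_2=9$ and $\deg\delta_2\ge5$. The field $\theta=f\partial_z$ lies in $D(F)$ and has degree $5$. Write
\[
\theta=A_0E+A_1\delta_1+A_2\delta_2
\]
with homogeneous $A_i$. Then $A_2$ is a constant.

Suppose $A_2=0$. Then $A_1$ divides the minors $xf$ and $yf$ of the pair $(E,\theta)$, so it divides the irreducible form $f$. If $A_1$ were a constant multiple of $f$, then applying the displayed equation to $x$ would give $f\mid A_0$. This would imply $\partial_z\in D(F)$, which is false. So $A_1$ is a nonzero constant.

Whether or not $A_2=0$, it follows that $D(F)$ has a basis $E,\theta,\eta$. By (F3), $y\eta(x)-x\eta(y)=ch$ with $c\in\CC^*$. So the field $y\eta-\eta(y)E\in D(f)$ kills $y$ and sends $x$ to $ch$.

Set $y=1$, put $g=z^5+x^2z^3+x^4$, and work in $\CC[[x,z]]$. There $h(x,1)$ is a unit times $x$, so $xg_x\in(g,g_z)$. Hence
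\[
4g-xg_x=2z^3(2z^2+x^2)\in\big(g,\ z^2(5z^2+3x^2)\big).
\]
Since $z$ does not divide $g$, we get $z(2z^2+x^2)\in(g,\ 5z^2+3x^2)$. But $g$ has order four. Comparing terms of degree at most three shows that $5z^2+3x^2$ divides $z(2z^2+x^2)$, which is false.
\end{proof}

\end{document}
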